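\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{{\rm supp}}
\newcommand{\id}{{\rm id}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\dbar}{{\overline\partial}}
\newcommand{\ddbar}{{\partial\overline\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\title{Tangent currents along a submanifold, a proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dinh and Sibony on the tangent currents to a
positive closed current along a submanifold. The existence of these currents, their
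invariance under dilations and the uniqueness of their cohomology class all follow from
one monotonicity inequality on the normal bundle. No blow-up, regularization or extension
theorem is used, and only the submanifold has to be K\"ahler.
\end{abstract}

\noindent
{\bf Classification AMS 2020:} 32U40, 32U25, 32C30

\section{Introduction} \label{intro}

The behaviour of a positive closed current near a point is governed by Lelong's
monotonicity formula \cite{Lelong}. When the current is dilated around the point, its mass
in the unit ball decreases. So the dilated currents have limit values. The defect in the
formula tends to zero, and therefore these limits are cones. The cones need not be unique
\cite{Kiselman}, but they have the same degree, which is the Lelong number. Our purpose is
to show that these three steps still work when the point is replaced by a submanifold.

Let $X$ be a complex manifold of dimension $k$ and $V$ a closed complex submanifold of
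dimension $l<k$. We write $E$ for the normal bundle of $V$, whose zero section is
identified with $V$, and $\pi:\overline E\to V$ for its compactification
$\P(E\oplus\C)$. For $\lambda\in\C^*$, let $A_\lambda$ be the dilation
$v\mapsto\lambda v$ of $E$. A current invariant under all these dilations is called
{\it $V$-conic}. An {\it admissible map} is a smooth diffeomorphism $\tau$ from a
neighbourhood $U$ of $V$ in $X$ onto a neighbourhood of $V$ in $E$, which fixes the points
of $V$ and whose differential induces the identity on the normal bundle. Such maps exist
by the tubular neighbourhood theorem, but in general none of them is holomorphic. For a
current $T$ on $X$, put
$$T_\lambda:=(A_\lambda)_*\tau_*(T).$$
The domain of $T_\lambda$ contains any given compact subset of $E$ once $|\lambda|$ is
large. The following result is the foundation of the theory of densities of Dinh and
Sibony, who proved it for $X$ K\"ahler \cite[Theorems 1.1 and 4.6]{DinhSibony}.

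\begin{theorem} \label{th_main}
Assume that $V$ admits a K\"ahler metric. Let $T$ be a positive closed $(p,p)$-current on
$X$ such that $\supp(T)\cap V$ is compact, and let $\tau$ be an admissible map.
\begin{enumerate}
\item On each compact subset of $E$, the mass of $T_\lambda$ stays bounded as
$\lambda\to\infty$. So this family is relatively compact. Every limit
$S=\lim T_{\lambda_n}$, with $\lambda_n\to\infty$, is a positive closed $(p,p)$-current.
Neither the convergence of $T_{\lambda_n}$ nor its limit depends on $\tau$.
\item The current $S$ is $V$-conic. Its extension by zero to $\overline E$ is positive and
closed, with support in $\pi^{-1}(\supp(T)\cap V)$.
\item The class of $S$ in $H^{2p}_c(\overline E,\R)$, and hence in
$H^{2p}(\overline E,\C)$, depends neither on $S$ nor on $\tau$.
\end{enumerate}
\end{theorem}

The limits $S$ are the {\it tangent currents} to $T$ along $V$. The complements given in
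\cite[Proposition 4.4 and Theorem 4.6]{DinhSibony} concern the mass of $S$, its restriction
to $V$ and the use of local bi-Lipschitz maps instead of $\tau$. We recover them in
Proposition \ref{prop_complement}.

The difficulty in the theorem is that $T_\lambda$ is neither positive nor of bidegree
$(p,p)$. Dinh and Sibony therefore estimate test forms on $X$ with their $\star$-norm,
which relies on quasi-psh functions and their regularization. They then reduce to the case
of a hypersurface by a blow-up, on which $\tau$ is only bi-Lipschitz. Kaufmann and Vu
observed that two admissible maps can be compared directly, with an error
$O(|\lambda|^{-1})$, once a mass bound is known \cite{KaufmannVu}, see also
\cite[Lemma 2.2]{Vu}. Using this, Vu simplified the proof of existence and invariance and
weakened the K\"ahler hypothesis \cite{Vu}. He still works on the blow-up, and refers to
\cite{DinhSibony} for the cohomology class.

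The approach closest to ours is that of Nguy\^en \cite{Nguyen1,Nguyen2}, which extends
work of Alessandrini and Bassanelli \cite{AlessandriniBassanelli}, see also the recent
account in \cite{ChenNguyenShao}. He integrates $\tau_*(T)$ over tubes in $E$, proves
Lelong--Jensen formulas there, and relates the resulting generalized Lelong numbers to the
class of $S$. The idea of using such formulas on $E$, with only $V$ K\"ahler, is due to
him. His theory covers plurisubharmonic currents and domains of $V$ with boundary. It needs
an approximation of $T$ by smooth forms, a restricted class of admissible maps, and
estimates for a whole family of mass indicators.

The proof below rests on two observations. First, on a fixed tube, $T_\lambda$ is positive
up to an error which is $O(|\lambda|^{-1})$ {\it times the mass of $T_\lambda$ itself}.
This is a pointwise fact which needs no previous mass bound. Second, by Stokes' formula, the
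integral of $T_\lambda$ over the tube against a suitable closed form decreases with
$|\lambda|$, up to that error. The error is summable along geometric sequences and can be
absorbed, as in the almost-monotonicity formulas of geometric measure theory, see e.g.\
\cite{PumbergerRiviere}. One form of this type gives the mass bound and the invariance.
Since these forms span the cohomology of $\overline E$ in the relevant degree, the same
inequality gives the class of $S$.

Section \ref{section_admissible} contains the first observation and Section
\ref{section_monotone} the second. The theorem is deduced from them in Section
\ref{section_tangent}.

\bigskip

\noindent
{\bf Notations.} We put $q:=k-p$. The hypersurface $H_\infty:=\overline E\setminus E$ is
identified with $\P(E)$. The central projection $\pi_\infty:\overline E\setminus V\to\P(E)$
makes $\overline E\setminus V$ a holomorphic line bundle with zero section $H_\infty$, and
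$\pi_\infty\circ A_\lambda=\pi_\infty$. We fix a Hermitian norm $|v|$ on the bundle $E$ and
Hermitian metrics on the manifolds $X$ and $\overline E$. If $R$ is a current of order $0$
and $L$ a Borel set, $\ind_LR$ is the restriction of $R$ to $L$ and $\|R\|_L$ is its mass.
The letter $c$ denotes positive constants, independent of $T$ and $\lambda$, which may
change from line to line.

\section{Admissible maps and almost positive currents} \label{section_admissible}

In this section, we compare $T_\lambda$ with the dilations of $T$ in a holomorphic chart.
We begin with the facts on positivity that will be needed, see
\cite[Chapter III, \S1]{Demailly}.

A $(q,q)$-form is {\it positive} if at each point it is a sum of products
$i\gamma_1\wedge\overline\gamma_1\wedge\ldots\wedge i\gamma_q\wedge\overline\gamma_q$,
where the $\gamma_j$ are $(1,0)$-forms. Such forms span the space of $(q,q)$-forms.
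Positivity of currents may be taken in the weak or in the strong sense, provided that it
is the same for $T$ and $S$. In both cases, the positive $(p,p)$-currents are the currents
$\xi\mu$, where $\mu$ is a positive Radon measure and $\xi$ is a Borel field of unit
vectors in the corresponding cone of positive $(q,q)$-vectors. They are non-negative on
positive forms. If $\beta$ is a positive definite $(1,1)$-form, then on a compact set the
mass of a positive current $R$ is comparable with that of $R\wedge\beta^q$. Moreover, for
any continuous real $(q,q)$-form $\phi$, the form $\phi+m\beta^q$ is positive on that set
when the constant $m$ is large.

Consider a chart $D=D'\times D''$ of $X$ with holomorphic coordinates $x=(x',x'')$ in which
$V=\{x''=0\}$. The differential $dx''$ identifies the part of $E$ over $D'$ with
$D'\times\C^{k-l}$, and then $A_\lambda(x)=(x',\lambda x'')$. Viewing $D$ as an open subset
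of $E$, we obtain positive closed $(p,p)$-currents
$$T_\lambda^D:=(A_\lambda)_*(T).$$

Write $\tau(x)=x+(a(x),b(x))$. Admissibility means that $a$ vanishes on $V$ and that $b$
vanishes there to the second order. By Taylor's formula we have, locally uniformly in $x'$,
\begin{equation} \label{eq_taylor}
\begin{array}{lll}
a=O(|x''|), \quad & d_{x'}a=O(|x''|), \quad & d_{x''}a=O(1),\\[3pt]
b=O(|x''|^2), \quad & d_{x'}b=O(|x''|^2), \quad & d_{x''}b=O(|x''|),
\end{array}
\end{equation}
where $d_{x'}$ and $d_{x''}$ are the real partial differentials. The map
$g_\lambda:=A_\lambda\circ\tau\circ A_\lambda^{-1}$ is given by
$$g_\lambda(x)=x+\big(a(x',x''/\lambda),\,\lambda\, b(x',x''/\lambda)\big).$$
Hence, uniformly on compact subsets of $D'\times\C^{k-l}$,
\begin{equation} \label{eq_g}
g_\lambda=\id+O(|\lambda|^{-1}) \qquad \mbox{and} \qquad dg_\lambda=\id+O(|\lambda|^{-1}).
\end{equation}
Since $\tau^{-1}$ is locally Lipschitz and fixes $V$, we also have
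$\tau^{-1}(x',x''/\lambda)=(x',0)+O(|\lambda|^{-1})$. So if $L\Subset D'\times\C^{k-l}$ and
$|\lambda|$ is large, the sets $g_\lambda^{-1}(L)$ stay in a fixed compact subset of
$D'\times\C^{k-l}$, and on $L$ we have
\begin{equation} \label{eq_compare}
T_\lambda=(g_\lambda)_*(T^D_\lambda).
\end{equation}

\begin{lemma} \label{lemma_positive}
Let $L$ be a relatively compact Borel subset of $E$. For $|\lambda|$ larger than a constant
independent of $T$, we can write $\ind_LT_\lambda=P_\lambda+N_\lambda$, where $P_\lambda$
and $N_\lambda$ are carried by $L$, the current $P_\lambda$ is positive of bidegree $(p,p)$
and
$$\|N_\lambda\|_L\leq c|\lambda|^{-1}\|T_\lambda\|_L.$$
\end{lemma}
\proof
After cutting $L$ into finitely many Borel pieces, we may suppose that
$L\Subset D'\times\C^{k-l}$ and use the Euclidean metric. Write $T_\lambda^D=\xi\mu$ as
above. By (\ref{eq_compare}), for every test form $\Psi$,
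$$\langle\ind_LT_\lambda,\Psi\rangle=\int_{g_\lambda^{-1}(L)}
\big\langle dg_\lambda(x)\xi(x),\Psi(g_\lambda(x))\big\rangle\, d\mu(x).$$
Define $P_\lambda$ by the same integral with $\xi(x)$ in place of $dg_\lambda(x)\xi(x)$.
This current is positive because, in coordinates, the cone of positive vectors is the same
at all points. As $g_\lambda$ is injective,
$$\|T_\lambda\|_L=\int_{g_\lambda^{-1}(L)}|dg_\lambda\,\xi|\,d\mu \qquad \mbox{and} \qquad
\|N_\lambda\|_L=\int_{g_\lambda^{-1}(L)}|dg_\lambda\,\xi-\xi|\,d\mu.$$
By (\ref{eq_g}), the second integrand is at most $c|\lambda|^{-1}$ and the first one is at
least $1/2$.
\endproof

\section{Test forms on the normal bundle and monotonicity} \label{section_monotone}

We prove here the mass bound and the convergence of the integrals which play the role of
the Lelong number.

Fix a closed set $F\supset\supp(T)$ such that $K:=F\cap V$ is compact, for instance
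$F=\supp(T)$. The constants will depend on $T$ only through $F$. Choose an open set
$V_0\Subset V$ containing $K$ and define the tubes
$$B_r:=\{v\in E:\ \pi(v)\in V_0,\ |v|<r\}.$$
The set $\tau(F\cap U)$ is closed in $\tau(U)$ and meets $V$ only in $K$. This has two
consequences. First, $T_\lambda$ vanishes on any given compact subset of
$E\setminus\pi^{-1}(K)$ when $|\lambda|$ is large. So it is enough to work over $V_0$, and
{\it all integrals against $T_\lambda$ in this section are taken over $V_0$}. Second, for
$r_0>0$ small, $\overline B_{r_0}$ is contained in $\tau(U)$ and
$\tau(F\cap U)\cap\overline B_{r_0}$ lies over a compact subset of $V_0$. Therefore, for
$|\lambda|\geq4/r_0$, the closed current $T_\lambda$ is defined on $B_4$ and its support
there lies over this fixed compact set. In particular,
\begin{equation} \label{eq_stokes}
\langle T_\lambda,d\Theta\rangle=0 \quad \mbox{for every smooth form $\Theta$ supported in }
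\{|v|\leq 3\}.
\end{equation}

Let $\chi$ be a smooth non-increasing function of $|v|$, equal to $1$ for $|v|\leq2$ and to
$0$ for $|v|\geq3$. Put $\chi_t:=\chi\circ A_t$, so that $0\leq\chi_t\leq\chi$ when
$|t|\geq1$.

\begin{definition} \rm
A smooth real closed $2q$-form $\Phi$ on $E$ is {\it conic at infinity} if
$\Phi=\pi_\infty^*(\phi)$ on $\{|v|\geq2\}$ for some smooth form $\phi$ on $\P(E)$. For
such a form and for $|\lambda|\geq4/r_0$, we set
$$\nu(\Phi,\lambda):=\langle T_\lambda,\chi\Phi\rangle.$$
\end{definition}

The basic example is the power $\Omega^q$ of the form given by the next lemma. This is the
only place where the K\"ahler hypothesis is needed.

\begin{lemma} \label{lemma_omega}
There are smooth real closed $(1,1)$-forms $\alpha$ on $\P(E)$ and $\Omega$ on $E$ such that
$\Omega=\pi_\infty^*(\alpha)$ on $\{|v|\geq2\}$ and such that, over $\overline V_0$, the
form $\alpha$ is positive definite, $\Omega$ is positive, and $\Omega$ is positive definite
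on $\{|v|\leq1\}$.
\end{lemma}
\proof
Put $u:=\log|v|^2$. The form $i\ddbar u$ descends to $\P(E)$ and gives a Fubini--Study form
on each fiber. So if $\omega$ is a large multiple of a K\"ahler form on $V$, then
$\pi^*(\omega)+i\ddbar u=\pi_\infty^*(\alpha)$ with $\alpha$ closed, and positive definite
over $\overline V_0$. Take a smooth convex function $f$ on $\R$ with $f(s)=e^s/2$ for
$s\leq0$ and $f'(s)=1$ for $s\geq1$. Define $\Omega:=\pi^*(\omega)+i\ddbar f(u)$. Near $V$
this form equals $\pi^*(\omega)+\frac12 i\ddbar|v|^2$, so it is smooth, and positive
definite at the points of $V$. Outside $V$,
$$\Omega=(1-f'(u))\,\pi^*(\omega)+f'(u)\,\pi_\infty^*(\alpha)
+f''(u)\,i\partial u\wedge\dbar u.$$
Over $\overline V_0$ the three terms are positive. For $|v|\geq2$ only the second one
remains. For $0<|v|\leq1$ we have $f'(u)>0$ and $f''(u)>0$. The sum is then positive
definite, since the kernel of $\pi_\infty^*(\alpha)$ is the radial line and $\partial u$
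does not vanish on it.
\endproof

The following identity is our version of the Lelong--Jensen formula.

\begin{lemma} \label{lemma_jensen}
Let $\Phi$ be conic at infinity. For $|\lambda|\geq4/r_0$ and $|t|\geq1$, we have
$$\nu(\Phi,\lambda)-\nu(\Phi,t\lambda)=
\big\langle T_\lambda,(\chi-\chi_t)\,\pi_\infty^*(\phi)\big\rangle.$$
\end{lemma}
\proof
The left-hand side is $\langle T_\lambda,\chi\Phi-A_t^*(\chi\Phi)\rangle$. Since
$\chi\Phi=\Phi-(1-\chi)\pi_\infty^*(\phi)$ and $\pi_\infty^*(\phi)$ is invariant under
$A_t$,
$$\chi\Phi-A_t^*(\chi\Phi)=(\chi-\chi_t)\,\pi_\infty^*(\phi)-\big(A_t^*(\Phi)-\Phi\big).$$
Write $t=e^\zeta$ and let $Z$ be the real vector field whose flow is
$s\mapsto A_{e^{s\zeta}}$. By Cartan's formula,
$$A_t^*(\Phi)-\Phi=d\Theta \qquad \mbox{with} \qquad
\Theta:=\int_0^1A_{e^{s\zeta}}^*(\iota_Z\Phi)\,ds.$$
The field $Z$ is tangent to the fibers of $\pi_\infty$, so the contraction $\iota_Z\Phi$
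vanishes on $\{|v|\geq2\}$. As $|e^{s\zeta}|\geq1$, the form $\Theta$ vanishes there too. We
conclude by (\ref{eq_stokes}).
\endproof

We come to the main step. Denote by $W$ the compact subset $\tau^{-1}(\overline B_{r_0})$
of $X$.

\begin{proposition} \label{prop_monotone}
There is a constant $\lambda_0$, independent of $T$, such that
$\|T_\lambda\|_{B_4}\leq c\|T\|_W$ for $|\lambda|\geq\lambda_0$. Moreover, if $\Phi$ is
conic at infinity, then $\nu(\Phi,\lambda)$ has a finite limit as $\lambda\to\infty$.
\end{proposition}
\proof
Let $\lambda_0\geq4/r_0$ be so large that Lemma \ref{lemma_positive} applies to $L=B_4$ for
$|\lambda|\geq\lambda_0$. For $\Lambda\geq4\lambda_0$, consider the finite number
$$M(\Lambda):=\sup\big\{\|T_\lambda\|_{B_4}:\ \lambda_0\leq|\lambda|\leq\Lambda\big\}.$$
Until $\lambda_0$ is chosen, the constants do not depend on $\lambda_0$ or $\Lambda$. For
$\lambda_0\leq|\lambda|\leq\Lambda$, we have $\ind_{B_4}T_\lambda=P_\lambda+N_\lambda$ with
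$\|N_\lambda\|_{B_4}\leq cM(\Lambda)/|\lambda|$.

Suppose that the $(q,q)$-component of $\phi$ is positive over $V_0$. For $1\leq|t|\leq4$,
the form $(\chi-\chi_t)\pi_\infty^*(\phi)$ is supported in $\{1/2\leq|v|\leq3\}$, is bounded
over $V_0$ uniformly in $t$, and its pairing with $P_\lambda$ is non-negative. So Lemma
\ref{lemma_jensen} gives
$\nu(\Phi,t\lambda)\leq\nu(\Phi,\lambda)+c_\Phi M(\Lambda)/|\lambda|$, where $c_\Phi$
depends on $\Phi$. Apply this at $\lambda,4\lambda,4^2\lambda,\ldots$ and sum the geometric
series. We obtain the monotonicity inequality
\begin{equation} \label{eq_monotone}
\nu(\Phi,\lambda')\leq\nu(\Phi,\lambda)+\frac{2c_\Phi M(\Lambda)}{|\lambda|}
\qquad \mbox{for} \quad \lambda_0\leq|\lambda|\leq|\lambda'|\leq\Lambda.
\end{equation}

We first use it for $\Phi=\Omega^q$. By Lemma \ref{lemma_omega},
$\|P_\lambda\|_{B_1}\leq c\langle P_\lambda,\chi\Omega^q\rangle$. Hence, for
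$\lambda_0\leq|\lambda|\leq\Lambda$,
$$\|T_\lambda\|_{B_1}\leq c\,\nu(\Omega^q,\lambda)+\frac{cM(\Lambda)}{\lambda_0}
\leq c\,\nu(\Omega^q,\lambda_0)+\frac{cM(\Lambda)}{\lambda_0}\cdot$$
We have $|\nu(\Omega^q,\lambda_0)|\leq cM(4\lambda_0)$. We also have
$\|T_{4\lambda}\|_{B_4}\leq c\|T_\lambda\|_{B_1}$ because $T_{4\lambda}=(A_4)_*(T_\lambda)$.
It follows that
$$M(\Lambda)\leq cM(4\lambda_0)+\frac{cM(\Lambda)}{\lambda_0}\cdot$$
Now fix $\lambda_0$ larger than twice the last constant. Then
$M(\Lambda)\leq2cM(4\lambda_0)$ for every $\Lambda$. For this fixed $\lambda_0$, the number
$M(4\lambda_0)$ is at most a constant times $\|T\|_W$. This is the mass bound.

Consequently, $\nu(\Phi,\lambda)$ is bounded, and (\ref{eq_monotone}) holds for all
$|\lambda'|\geq|\lambda|\geq\lambda_0$ with a constant in place of $M(\Lambda)$. Letting
$\lambda'$ and then $\lambda$ tend to infinity, we get
$\limsup\nu(\Phi,\cdot)\leq\liminf\nu(\Phi,\cdot)$. So the limit exists under our
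positivity assumption on $\phi$. For a general $\Phi$ and a large constant $m$, both
$\Phi+m\Omega^q$ and $m\Omega^q$ satisfy this assumption, and $\Phi$ is their difference.
\endproof

\section{Tangent currents and their cohomology class} \label{section_tangent}

In this section, we prove Theorem \ref{th_main} and its complements. The invariance will
come from the following standard criterion. Arguments of the same kind are used in
\cite[Section 3]{DinhSibony} and \cite[Section 2]{Vu}.

\begin{lemma} \label{lemma_conic}
Let $S$ be a positive closed $(p,p)$-current on $E$, supported over $K$, such that
$S\wedge\pi_\infty^*(\alpha^q)=0$ on $E\setminus V$. Then $S=\pi_\infty^*(S_\infty)$ on
$E\setminus V$ for a positive closed current $S_\infty$ on $\P(E)$, and $S$ is $V$-conic.
\end{lemma}
\proof
If $q=0$, the hypothesis says that $S=0$ outside $V$ and we take $S_\infty=0$. Let
$q\geq1$. Over a chart $Y$ of $\P(E)$, identify $E\setminus V$ with $Y\times\C^*$, with
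coordinates $(y,w)$ such that $\pi_\infty(y,w)=y$. Let $\Theta$ be a positive
$(q-1,q-1)$-form with constant coefficients in the variables $y$. Near the support of $S$,
the form $\Theta\wedge i\,dy_j\wedge d\overline y_j$ is locally dominated by a multiple of
$\pi_\infty^*(\alpha^q)$, so its product with $S$ vanishes. The Cauchy--Schwarz inequality
for the positive current $S\wedge\Theta$ then gives, for every $(1,0)$-form $\eta$,
$$S\wedge\Theta\wedge dy_j\wedge\overline\eta
=S\wedge\Theta\wedge\eta\wedge d\overline y_j=0.$$
Thus $S$ is annihilated by every $(q,q)$-monomial which does not contain
$dw\wedge d\overline w$. This means that the expression of $S$ involves neither $dw$ nor
$d\overline w$. Since $dS=0$, its coefficients are independent of $w$. So $S$ is the
pull-back of a unique current on $Y$, which is positive and closed. These currents glue
together to give $S_\infty$.

Let $Z$ be the vector field generating a real one-parameter group of dilations. The current
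$\iota_ZS$ vanishes outside $V$. It has no mass on $V$ because $S$ has measure coefficients
and $Z=0$ on $V$. So the Lie derivative $d\iota_ZS+\iota_ZdS$ is zero, and $S$ is
$V$-conic.
\endproof

\noindent
{\bf Proof of Theorem \ref{th_main}.}
(1) Since $T_\lambda=(A_r)_*(T_{\lambda/r})$, Proposition \ref{prop_monotone} bounds the
mass of $T_\lambda$ on each tube $B_{4r}$, hence on each compact subset of $E$, for
$|\lambda|$ large. So every sequence tending to infinity has a subsequence $(\lambda_n)$ for
which $T_{\lambda_n}$ converges. The limit $S$ is closed. It is supported over $K$, and we
can take $K=\supp(T)\cap V$.

In a chart $D$, by (\ref{eq_g}) and (\ref{eq_compare}), the currents $T_\lambda^D$ also
have locally bounded masses. For a test form $\Psi$, the forms $g_\lambda^*(\Psi)-\Psi$ are
supported in a fixed compact set and tend uniformly to $0$. Therefore
\begin{equation} \label{eq_local}
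\langle T_\lambda-T_\lambda^D,\Psi\rangle
=\langle T_\lambda^D,g_\lambda^*(\Psi)-\Psi\rangle\to0.
\end{equation}
This is the comparison argument of Kaufmann and Vu. It shows that $T_{\lambda_n}\to S$ if
and only if $T^D_{\lambda_n}\to S$ in every chart. The latter condition does not involve
$\tau$, and it implies that $S$ is positive of bidegree $(p,p)$.

\medskip

(2) Take $\Phi=\Omega^q$, $t=4$ and $\lambda=\lambda_n$ in Lemma \ref{lemma_jensen}. The
left-hand side tends to $0$ by Proposition \ref{prop_monotone}. Hence
$$\big\langle S,(\chi-\chi_4)\,\pi_\infty^*(\alpha^q)\big\rangle=0,$$
and the positive measure $S\wedge\pi_\infty^*(\alpha^q)$ vanishes on $\{1\leq|v|\leq2\}$.
The same holds for $(A_s)_*(S)=\lim T_{s\lambda_n}$, for every $s\in\C^*$. So this measure
vanishes on $E\setminus V$. By Lemma \ref{lemma_conic}, $S$ is $V$-conic and equals
$\pi_\infty^*(S_\infty)$ on $E\setminus V$. As $\pi_\infty$ is a holomorphic submersion on
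$\overline E\setminus V$, the current $\pi_\infty^*(S_\infty)$ is defined, positive and
closed on all of this set. By Fubini's theorem, it has no mass on $H_\infty$. It therefore
provides the extension of $S$ by zero, which has compact support.

\medskip

(3) By Poincar\'e duality \cite[\S5]{BottTu}, the class of $S$ in
$H^{2p}_c(\overline E,\R)$ is determined by the numbers $\langle S,\Phi\rangle$, where
$\Phi$ is a smooth real closed $2q$-form on $\overline E$. Let $\phi$ be the restriction of
$\Phi$ to $H_\infty$. The line bundle $\overline E\setminus V$ retracts onto $H_\infty$, so
$\Phi=\pi_\infty^*(\phi)+d\gamma$ there, for some smooth real form $\gamma$. Subtracting
from $\Phi$ the exact form $d((1-\chi_2)\gamma)$, we may suppose that
$\Phi=\pi_\infty^*(\phi)$ outside $\{|v|<2\}$. Then $\Phi$ is conic at infinity. Outside
$V$, we have $S\wedge\pi_\infty^*(\phi)=\pi_\infty^*(S_\infty\wedge\phi)=0$, because the
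degree $2k$ exceeds the real dimension of $\P(E)$. It follows that
$$\langle S,\Phi\rangle=\langle S,\chi\Phi\rangle=\lim_{n\to\infty}\nu(\Phi,\lambda_n)
=\lim_{\lambda\to\infty}\nu(\Phi,\lambda),$$
where the last limit exists by Proposition \ref{prop_monotone}. It does not depend on the
sequence $(\lambda_n)$. So all tangent currents have the same class. By (1), the set of
tangent currents does not depend on $\tau$.
\hfill $\square$

\bigskip

It remains to give the complements. Let $V'$ be an open subset of $V$. In the terminology of
\cite{DinhSibony}, a map $\tau'$ is {\it almost-admissible} over $V'$ if it is a
bi-Lipschitz map between neighbourhoods of $V'$ in $X$ and in $E$, which fixes the points
of $V'$, is smooth outside $V$, and satisfies (\ref{eq_taylor}) outside $V$ in each chart.
One then defines $\tau'_*(T):=\ind_VT+\tau'_*(\ind_{X\setminus V}T)$.

\begin{proposition} \label{prop_complement}
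Let $F$ be a closed subset of $X$ such that $F\cap V$ is compact. Let $T$ be as in Theorem
\ref{th_main}, with support in $F$, and let $S$ be a tangent current to $T$ along $V$.
\begin{enumerate}
\item[(a)] The mass of $S$ on $\overline E$ is at most $c\|T\|_W$, where the constant $c$
and the compact set $W\subset X$ are independent of $T$ and $S$.
\item[(b)] The currents $\ind_VS$ and $\ind_VT$ are equal, as currents on $V$.
\item[(c)] Let $\tau'$ be almost-admissible over $V'$ and put
$T'_\lambda:=(A_\lambda)_*\tau'_*(T)$. On each compact subset of $E$ lying over $V'$, the
mass of $T'_\lambda$ is at most $c\|T\|_W$ for $|\lambda|$ large. Moreover,
$T'_\lambda-T_\lambda\to0$ over $V'$.
\end{enumerate}
\end{proposition}
\proof
(a) Proposition \ref{prop_monotone} bounds $\|S\|_{B_4}$. By Fubini's theorem, the masses of
$\pi_\infty^*(S_\infty)$ on $\{1<|v|<2\}$ and on $\overline E\setminus V$ are both
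comparable with the mass of $S_\infty$.

(b) In a chart $D$, consider a test form $\Psi=h(x)\,dx_I\wedge d\overline x_J$ containing
$m$ of the differentials $dx''$ and $n$ of the differentials $d\overline x''$. We have
$\langle\ind_VT^D_\lambda,\Psi\rangle
=\lambda^m\overline\lambda{}^n\langle\ind_VT,\Psi\rangle$, and this stays bounded as
$\lambda\to\infty$. So $\langle\ind_VT,\Psi\rangle=0$ if $m+n\geq1$. The same is true for
$\ind_VS$, since $S$ is $V$-conic. Thus both are currents on $V$. If $m=n=0$, then by
dominated convergence
$$\langle T^D_\lambda,\Psi\rangle
=\big\langle T,h(x',\lambda x'')\,dx_I\wedge d\overline x_J\big\rangle
\to\langle\ind_VT,\Psi\rangle.$$
Hence the corresponding coefficients of $S$ and of $\ind_VT$ are equal. In particular, they
are carried by $V$, and (b) follows.

(c) In a chart $D$, the maps $g'_\lambda:=A_\lambda\circ\tau'\circ A_\lambda^{-1}$ satisfy
(\ref{eq_g}) outside $V$. Their inverses send a compact set into a fixed compact set, since
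$\tau'$ is bi-Lipschitz. By (b), $\ind_VT$ is invariant under dilations. So, with
$R_\lambda:=\ind_{E\setminus V}T^D_\lambda$, we have
$T'_\lambda-T_\lambda^D=(g'_\lambda)_*(R_\lambda)-R_\lambda$. The mass of $R_\lambda$ on a
compact set is at most $c\|T\|_W$. This gives the mass bound, and the difference tends to
$0$ as in (\ref{eq_local}).
\endproof

\begin{remark} \rm
In \cite{DinhSibony}, the uniform mass bound is stated for currents supported in an open set
$W_1$. By the convention of Section 2 of that paper, $W_1$ meets some neighbourhood of $V$
in a relatively compact set, so we can take $F=\overline W_1$. The relative compactness of
$W_1\cap V$ alone would not suffice. Indeed, in the unit bidisc with $V=\{x_2=0\}$, the
curves $\{x_2=x_1^n/n\}$ have bounded area and meet $V$ only at the origin, whereas their
tangent currents are $n[x_1=0]$.
\end{remark}

\small

\begin{thebibliography}{99}

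\bibitem{AlessandriniBassanelli}
Alessandrini L., Bassanelli G., Lelong numbers of positive plurisubharmonic currents,
{\it Results Math.} {\bf 30} (1996), 191--224.

\bibitem{BottTu}
Bott R., Tu L.W., {\it Differential forms in algebraic topology}, Graduate Texts in
Mathematics {\bf 82}, Springer, 1982.

\bibitem{ChenNguyenShao}
Chen Z., Nguy\^en V.-A., Shao G., Uniqueness of tangent currents for positive
plurisubharmonic currents, preprint, 2026. {\tt arXiv:2612.12647}

\bibitem{Demailly}
Demailly J.-P., {\it Complex analytic and differential geometry}, online book, 2012.

\bibitem{DinhSibony}
Dinh T.-C., Sibony N., Density of positive closed currents, a theory of non-generic
intersections, {\it J. Algebraic Geom.} {\bf 27} (2018), 497--551. {\tt arXiv:1203.5810}

\bibitem{KaufmannVu}
Kaufmann L., Vu D.-V., Density and intersection of $(1,1)$-currents,
{\it J. Funct. Anal.} {\bf 277} (2019), 392--417.

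\bibitem{Kiselman}
Kiselman C.O., Tangents of plurisubharmonic functions, in {\it International Symposium in
Memory of Hua Loo Keng}, Vol.~II, Springer, 1991, 157--167.

\bibitem{Lelong}
Lelong P., Int\'egration sur un ensemble analytique complexe,
{\it Bull. Soc. Math. France} {\bf 85} (1957), 239--262.

\bibitem{Nguyen1}
Nguy\^en V.-A., Positive plurisubharmonic currents: generalized Lelong numbers and tangent
theorems, preprint, 2021. {\tt arXiv:2111.11024}

\bibitem{Nguyen2}
Nguy\^en V.-A., The generalized Lelong numbers and intersection theory, preprint, 2025.
{\tt arXiv:2501.02150}

\bibitem{PumbergerRiviere}
Pumberger D., Rivi\`ere T., Uniqueness of tangent cones for semicalibrated integral
$2$-cycles, {\it Duke Math. J.} {\bf 152} (2010), 441--480.

\bibitem{Vu}
Vu D.-V., Densities of currents and complex dynamics, 2019. {\tt arXiv:1902.00666}

\end{thebibliography}

\end{document}
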